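\documentclass{amsart}
\usepackage{amsmath}

\newcommand{\vip}{\vskip0.15cm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\bex}{{\mathcal B}_{\rm ex}}
\newcommand{\e}{\varepsilon}

\newtheorem{theo}{\indent Theorem}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{defin}[theo]{\indent Definition}

\begin{document}

\title[The Airy limit of a mean-field forest-fire model]
{A short proof of the Airy limit\\ for a mean-field forest-fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the coagulation-fragmentation equation that Bressaud and Fournier attached to the
one-dimensional forest-fire model with ignition rate $1/n$. They showed that it has exactly one
equilibrium and that, as $n\to\infty$, (I) the mass of a typical particle converges in law to the
number of leaves of a critical binary Galton-Watson tree, while (II) the mass of a size-biased
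particle, divided by $n^{2/3}$, has a limit law given by a series over the zeroes of the Airy function.
We deduce all this from one identity, which compares a generating function with $-\Ai'/\Ai$.
Bessel functions, the asymptotics of their zeroes and the method of moments are no longer needed.
The argument also gives a rate in (I) and exponential moments in (II).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The forest-fire model and its mean-field version}
In the forest-fire model of Henley \cite{h} and Drossel-Schwabl \cite{ds} on $\zz$, an empty site grows a
tree at rate $1$. A tree ignites at rate $1/n$, and its whole cluster is then destroyed.
By treating neighboring clusters as independent, Bressaud-Fournier \cite{bf,bf2} obtained a closed system
for the concentrations $c^n_k$ of particles of mass $k\geq 1$. In this system, a particle
coalesces at rate $2$ with a partner drawn from the population, and a particle of mass $k$ shatters into
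unit masses at rate $(k-1)/n$.

\subsection{Motivation}
The main results of \cite{bf}, restated below as Theorems \ref{mr1}, \ref{mr2} and \ref{mr3}, describe the
equilibrium of this system when $n$ is large. The only proof we know of is the original one,
which has two stages. First, a generating function is identified with a ratio of Bessel functions.
The point where it equals $1$ is trapped by means of the first zeroes of $J'_{2n-1}$ and $J'_{2n}$, and
the asymptotics of these zeroes are quoted from the literature. Second, the size-biased law is shown to
converge by the method of moments. Its limit is identified by passing to the limit in a weak
formulation, with a possible atom at $0$, and by deriving a differential equation for its Laplace transform.
Our aim is to replace both stages by one elementary estimate.

\subsection{Summary of the proof}
After rescaling, the generating function becomes a function $u_n$ which solves
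$u_n'=u_n^2-t+r_n$, with $r_n$ small and nonnegative. The function $u=-\Ai'/\Ai$ solves $u'=u^2-t$.
The difference thus solves a linear equation, and integrating it from $+\infty$ gives
$u_n\to u$ to the right of the largest zero of $\Ai$.

\vip

(I) The equilibrium is determined by the zero $t_n$ of $u_n$. The total variation distance between the law of
a typical particle and the Galton-Watson law is at most $n^{-1/3}u_n(0)$.

\vip

(II) The rescaled size-biased law has Laplace transform $u_n'(t_n+q)/u_n'(t_n)$. This converges
even for some negative $q$, which yields the limit law and all the moments at once.

\subsection{Comments}
Let us say where the ingredients come from.

\vip

(a) The reduction of the equilibrium problem to the generating function of a fixed sequence is that of
\cite[Lemma 5]{bf}. Both Riccati equations also occur in \cite{bf}, in other variables:
the first serves to check the Bessel formula (Lemma 6 there), and the second is derived from the limiting weak
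equation (Lemma 11 there). Our contribution is to compare them directly. No result of \cite{bf} is assumed.

\vip

(b) Rescaling an equation near a square-root singularity, so as to reach the Riccati equation of $\Ai'/\Ai$,
is known for polygon models as dominant balance, see Prellberg-Brak \cite{pb} and Richard \cite{r}.
Our identity (\ref{key}) is a form of Sturm's Wronskian identity. For bounds on the zeroes of Bessel
and Airy functions by comparison, see Hethcote \cite{he} and Qu-Wong \cite{qw}.
A Wronskian is also used in \cite[Section 5.2]{cat} in connection with an Airy limit for another tree model.
Lemma \ref{open} is an elementary substitute for the usual appeal to Pringsheim's theorem.

\vip

(c) Two points go slightly beyond \cite{bf}: the explicit bound in Theorem \ref{mr2}, and the test functions
with exponential growth in Theorem \ref{mr3}. We do not revisit the interpretations of the results
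by pruned trees, given in \cite[Sections 4 and 5]{bf}.

\subsection{Outline of the paper}
The theorems are stated in Section \ref{st}, together with the classical facts we use, and are proved in
Section \ref{pr}.

\section{Precise statements}\label{st}

We write $m_i(v)=\sum_{k\geq 1}k^iv_k$ for the moments of a nonnegative sequence $v$.
The equilibria with unit mass are defined as in \cite{bf}.

\begin{defin}
For $n\geq 1$, a solution to $(E_n)$ is a nonnegative sequence $c^n=(c^n_k)_{k\geq1}$ such that
$$
m_1(c^n)=1,\qquad
\Big(2+\frac{k-1}n\Big)c^n_k=\frac1{m_0(c^n)}\sum_{i=1}^{k-1}c^n_ic^n_{k-i}\quad(k\geq 2).
$$
\end{defin}

We use the following standard properties of the Airy function, see \cite[Chapter 9]{nist}.
It is entire of order $3/2$ and solves $\Ai''(t)=t\Ai(t)$. Its zeroes $a_1>a_2>\cdots$ are simple and negative,
with $|a_j|\sim(3\pi j/2)^{2/3}$, and $\Ai>0$ on $(a_1,\infty)$. The largest zero $a_1'$ of $\Ai'$ lies in
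$(a_1,0)$. Both $\Ai$ and $\Ai'$ decay faster than any exponential at $+\infty$. We set
$\gamma=a_1'-a_1>0$.

\vip

Let $\bex$ be the area under the normalized Brownian excursion. The formula of Darling \cite{d} and Louchard
\cite{l}, see Janson \cite[p.~94]{j}, reads
\begin{equation}\label{dl}
\E\big[e^{-y\bex}\big]=\sqrt{2\pi}\,y\sum_{j\geq1}\exp\big(-2^{-1/3}|a_j|y^{2/3}\big)\qquad(y>0).
\end{equation}
It is also quoted in \cite{bf}. We need it only in point (iii) of Theorem \ref{mr3}, to rewrite the profile.
It plays no part in the convergence results.

\begin{theo}\label{mr1}
(i) For every $n\geq1$, there is exactly one solution $c^n$ to $(E_n)$.

(ii) Both $n^{1/3}m_0(c^n)$ and $n^{-2/3}m_2(c^n)$ tend to $1/|a_1'|$ as $n\to\infty$.
\end{theo}

\begin{theo}\label{mr2}
Put $p^n_k=c^n_k/m_0(c^n)$ and $p_k=\frac{2}{4^kk}\binom{2k-2}{k-1}$. For every $n\geq1$,
$$
\sum_{k\geq1}|p^n_k-p_k|\leq \frac{2|\Ai'(0)|}{\Ai(0)}\,n^{-1/3}.
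$$
Moreover, $p_k\sim(2\sqrt\pi k^{3/2})^{-1}$ as $k\to\infty$, and $(p_k)_{k\geq1}$ is the only nonnegative
sequence satisfying
\begin{equation}\label{catalan}
\sum_{k\geq1}p_k=1,\qquad 2p_k=\sum_{i=1}^{k-1}p_ip_{k-i}\quad(k\geq2).
\end{equation}
\end{theo}

\begin{theo}\label{mr3}
Define the profile
$$
c(x)=\frac{e^{|a_1'|x}}{|a_1'|}\sum_{j\geq1}e^{-|a_j|x}\qquad(x>0).
$$

(i) If $\phi\in C([0,\infty))$ has at most polynomial growth, or more generally is $O(e^{\theta x})$ for some
$\theta<\gamma$, then
$$
\lim_{n\to\infty}\sum_{k\geq1}\phi(n^{-2/3}k)\,kc^n_k=\int_0^\infty\phi(x)\,xc(x)dx.
$$

(ii) We have $\int_0^\infty xc(x)dx=1$ and, for every $q>-\gamma$,
\begin{equation}\label{ell}
\ell(q):=\int_0^\infty(1-e^{-qx})c(x)dx=\frac{-\Ai'(q+a_1')}{|a_1'|\Ai(q+a_1')}.
\end{equation}

(iii) The function $c$ is positive and $C^\infty$ on $(0,\infty)$, and
\begin{equation}\label{exc}
c(x)=\frac{e^{|a_1'|x}}{2\sqrt\pi|a_1'|x^{3/2}}\E\big[e^{-\sqrt2x^{3/2}\bex}\big].
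\end{equation}
It is equivalent to $(2\sqrt\pi|a_1'|x^{3/2})^{-1}$ as $x\to0$ and to $|a_1'|^{-1}e^{-\gamma x}$ as $x\to\infty$.

(iv) If $\phi\in C^1([0,\infty))$ and if $\phi,\phi'$ have at most polynomial growth, then
\begin{equation}\label{eqlim}
2|a_1'|\int_0^\infty\!\!\int_0^\infty x[\phi(x+y)-\phi(x)]c(x)c(y)dydx
=\int_0^\infty x^2[\phi(x)-\phi(0)]c(x)dx.
\end{equation}
\end{theo}

The threshold $\gamma$ in (i) is the natural one, since $\int_0^\infty e^{\gamma x}xc(x)dx=\infty$.

\section{Proofs}\label{pr}

Throughout, $\e=n^{-1/3}$. By the binomial series, $P(z)=\sum_{k\geq1}p_kz^k$ equals $1-\sqrt{1-z}$ on $[0,1]$.
Hence $P(1)=1$ and $2P=z+P^2$, so that $p_1=1/2$ and (\ref{catalan}) holds.
We define $(b^n_k)_{k\geq1}$ by $b^n_1=1/2$ and
\begin{equation}\label{rec}
\Big(2+\frac{k-1}n\Big)b^n_k=\sum_{i=1}^{k-1}b^n_ib^n_{k-i}\quad(k\geq2),
\end{equation}
and we set
$$
F_n(t)=\sum_{k\geq1}b^n_ke^{-\e^2kt},\qquad I_n=\{t\in\rr: F_n(t)<\infty\}.
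$$
By induction, $0<b^n_k\leq p_k$. Thus $F_n(0)\leq1$ and $I_n$ is an interval containing $[0,\infty)$.

\begin{lem}\label{open}
The interval $I_n$ is open, and $F_n$ is a smooth decreasing bijection from $I_n$ onto $(0,\infty)$.
\end{lem}

\begin{proof}
Let $S_N$ be the sum of the first $N$ terms of $F_n$. For $k>K$, the factor on the left of (\ref{rec})
exceeds $K/n$, whence
$$
S_{N+1}\leq S_K+(n/K)S_N^2\qquad(N\geq K\geq 1).
$$
Given $t\in I_n$, choose $A>F_n(t)$, then $K\geq4nA$, and then $s<t$ such that $S_K(s)\leq A$.
By induction, $S_N(s)\leq2A$ for all $N\geq K$. So $s\in I_n$, and $I_n$ is open.
Being a power series in $e^{-\e^2t}$ with positive coefficients, $F_n$ is smooth and strictly decreasing
on $I_n$, and it vanishes at $+\infty$. It tends to $\infty$ at the left end of $I_n$ by monotone convergence,
because that end is not in $I_n$.
\end{proof}

In particular, there is a unique $t_n$ such that $F_n(t_n)=1$, and $t_n\leq0$. This is enough for the

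\begin{proof}[Proof of Theorem \ref{mr1}-(i)]
The map $c^n\mapsto c^n/m_0(c^n)$ is a bijection from the solutions to $(E_n)$ onto the probability
distributions $v$ with finite mean that obey the recursion (\ref{rec}). Its inverse is $v\mapsto v/m_1(v)$.
A nonzero nonnegative solution $v$ of the recursion is determined by $v_1>0$: if $v_1=e^{-\e^2t}/2$, then
$v_k=b^n_ke^{-\e^2kt}$. Its sum is $1$ if and only if $t=t_n$, and its mean is then finite since $I_n$ is open.
So $(E_n)$ has exactly one solution, given by
\begin{equation}\label{sol}
p^n_k=b^n_ke^{-\e^2kt_n},\qquad c^n_k=p^n_k/m_1(p^n).
\end{equation}
\end{proof}

We now introduce the two functions to be compared,
$$
u_n=\frac{1-F_n}{\e}\quad\hbox{on }I_n,\qquad u=-\frac{\Ai'}{\Ai}\quad\hbox{on }(a_1,\infty).
$$
The first is an increasing bijection onto $(-\infty,1/\e)$, with $u_n(t_n)=0\leq u_n(0)$.
For the second, we have
\begin{equation}\label{airy}
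u'(t)=u^2(t)-t=\sum_{j\geq1}\frac1{(t-a_j)^2}.
\end{equation}
Indeed, the first expression comes from Airy's equation. The other is obtained by differentiating twice
the logarithm of the Hadamard product $\Ai(t)=\Ai(0)e^{\kappa t}\prod_j(1-t/a_j)e^{t/a_j}$, where $\kappa$ is a constant.
Thus $u$ is strictly increasing, $u(a_1')=0$ and $u'(a_1')=|a_1'|$.

\begin{lem}\label{comp}
(i) For every $n\geq 1$, $u_n(0)\leq u(0)$.

(ii) Each compact subset of $(a_1,\infty)$ lies in $I_n$ for $n$ large, and $u_n\to u$, $u_n'\to u'$ uniformly
on it. Furthermore, $t_n\to a_1'$.
\end{lem}

\begin{proof}
{\it Step 1: an identity.} Multiply (\ref{rec}) by $e^{-\e^2kt}$, sum over $k\geq 2$, and add
$2b^n_1e^{-\e^2t}=e^{-\e^2t}$ to both sides. As $1/n=\e^3$, this gives
$(2-\e^3)F_n-\e F_n'=F_n^2+e^{-\e^2t}$ on $I_n$, that is,
\begin{equation}\label{ric}
u_n'=u_n^2-t+r_n,\qquad r_n(t):=\e F_n(t)+\frac{e^{-\e^2t}-1+\e^2t}{\e^2}\geq0.
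\end{equation}
Therefore $W=(u-u_n)\Ai=-\Ai'-u_n\Ai$ solves $W'=u_nW-r_n\Ai$. Since $0\leq u_n\leq1/\e$ on $[0,\infty)$,
$W(s)\exp(-\int_t^su_n)$ tends to $0$ as $s\to\infty$. Integrating its derivative in $s$, we find that for
all $t\in I_n\cap(a_1,\infty)$,
\begin{equation}\label{key}
\big(u(t)-u_n(t)\big)\Ai(t)=\int_t^\infty r_n(s)\Ai(s)\exp\Big(-\int_t^su_n\Big)ds.
\end{equation}
The right-hand side is nonnegative, which proves (i).

\vip

{\it Step 2: the estimate.} Fix $\tau\in(a_1,0)$. Put $M=1+|u(\tau)|$ and
$s_n=\max\{\tau,u_n^{-1}(-M)\}$, which belongs to $[\tau,0]\cap I_n$.
For $s\geq s_n$, we have $u_n(s)\geq-M$, so that $F_n(s)\leq1+M$ and, by Taylor's formula,
\begin{equation}\label{rn}
0\leq r_n(s)\leq\e\,(1+M+e^{|\tau|}s^2).
\end{equation}
Hence (\ref{key}) yields, for all $t\geq s_n$,
\begin{equation}\label{est}
0\leq\big(u(t)-u_n(t)\big)\Ai(t)\leq \e\int_\tau^\infty(1+M+e^{|\tau|}s^2)\Ai(s)e^{M(s-\tau)}ds=:C\e,
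\end{equation}
where $C$ is finite and does not depend on $n$.

If $s_n>\tau$, then $u(s_n)-u_n(s_n)\geq u(\tau)+M\geq1$, and (\ref{est}) forces $\min_{[\tau,0]}\Ai\leq C\e$.
So $s_n=\tau$ for $n$ large. Now (\ref{est}) shows that $u_n\to u$ locally uniformly on $[\tau,\infty)$.
By (\ref{ric}) and (\ref{rn}), $u_n'\to u^2-t=u'$ in the same sense. Finally, $t_n\to a_1'$, because $u_n$ is
increasing and $u$ changes sign strictly at $a_1'$.
\end{proof}

The remaining statements can be read off from this lemma.

\begin{proof}[Proof of Theorem \ref{mr2}]
We know that $p_k\geq b^n_k$. Also $p^n_k\geq b^n_k$, by (\ref{sol}) and since $t_n\leq0$. Hence, by
Lemma \ref{comp}-(i),
$$
\sum_{k\geq1}|p^n_k-p_k|\leq\sum_{k\geq1}(p^n_k+p_k-2b^n_k)=2(1-F_n(0))=2\e u_n(0)\leq2\e u(0).
$$
Stirling's formula gives the equivalent of $p_k$. For any nonnegative solution to (\ref{catalan}), summing over
$k\geq2$ gives $2(1-p_1)=1$, and $p_1$ determines the other terms.
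\end{proof}

\begin{proof}[Proof of Theorem \ref{mr3}]
{\it Step 1: point (ii).} For $q>-\gamma$, termwise integration and (\ref{airy}) give
\begin{equation}\label{lap}
\int_0^\infty e^{-qx}xc(x)dx=\frac1{|a_1'|}\sum_{j\geq1}\frac1{(q+a_1'-a_j)^2}=\frac{u'(a_1'+q)}{u'(a_1')}.
\end{equation}
At $q=0$, this equals $1$. Integrating (\ref{lap}) between $0$ and $q$, we get $\ell(q)=u(a_1'+q)/|a_1'|$,
which is (\ref{ell}).

\vip

{\it Step 2: point (i).} Fix $q>-\gamma$. By Lemma \ref{comp}-(ii), $t_n+q\in I_n$ for $n$ large, and then,
by (\ref{sol}),
\begin{equation}\label{der}
u_n'(t_n+q)=\e\sum_{k\geq1}kp^n_ke^{-q\e^2k}.
\end{equation}
By the same lemma, the probability measures $\mu_n=\sum_{k\geq1}kc^n_k\delta_{\e^2k}$ thus satisfy
$$
\int e^{-qx}\mu_n(dx)=\frac{u_n'(t_n+q)}{u_n'(t_n)}\longrightarrow\frac{u'(a_1'+q)}{u'(a_1')}.
$$
In view of (\ref{lap}) and of the continuity theorem for Laplace transforms, $\mu_n$ converges weakly to
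$xc(x)dx$. Taking $q=-\theta'$ with $\theta<\theta'<\gamma$, we also see that
$\limsup_n\int e^{\theta'x}\mu_n(dx)<\infty$. Consequently, $\limsup_n\int_R^\infty|\phi|d\mu_n$ tends to $0$
as $R\to\infty$, and (i) follows.

\vip

{\it Step 3: point (iii).} Since $|a_j|\sim(3\pi j/2)^{2/3}$, the series defining $c$ converges locally uniformly on
$\{{\rm Re}\,x>0\}$, so that $c$ is smooth. By dominated convergence,
$|a_1'|e^{\gamma x}c(x)=\sum_je^{-(a_1-a_j)x}\to1$ as $x\to\infty$. Formula (\ref{exc}) is (\ref{dl}) with
$y=\sqrt2x^{3/2}$, and it gives the behavior at $0$.

\vip

{\it Step 4: point (iv).} By (\ref{airy}), $u''=2uu'-1$, whence
\begin{equation}\label{second}
\ell''(0)=-1/|a_1'|,\qquad 2|a_1'|\ell'(q)\ell(q)=\ell''(q)-\ell''(0).
\end{equation}
The second equality is exactly (\ref{eqlim}) for $\phi(x)=1-e^{-qx}$, $q>0$. Writing the increments of $\phi$
as integrals of $\phi'$ turns (\ref{eqlim}) into $\int_0^\infty\phi'g=\int_0^\infty\phi'h$, where
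$$
g(z)=2|a_1'|\iint_{0<x<z<x+y}xc(x)c(y)dydx,\qquad h(z)=\int_z^\infty x^2c(x)dx.
$$
For $\phi(x)=1-e^{-qx}$, this rewriting is justified by positivity. So $g$ and $h$ have the same finite Laplace
transform, and $g=h$ a.e. As $h$ decays exponentially, Fubini's theorem then justifies the rewriting whenever
$\phi'$ has at most polynomial growth, and (\ref{eqlim}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr1}-(ii)]
By (\ref{sol}) and (\ref{der}) with $q=0$, we have $n^{1/3}m_0(c^n)=1/u_n'(t_n)$, which tends to $1/|a_1'|$ by
Lemma \ref{comp}-(ii). By Theorem \ref{mr3}-(i) with $\phi(x)=x$ and by (\ref{second}),
$n^{-2/3}m_2(c^n)\to\int_0^\infty x^2c(x)dx=-\ell''(0)=1/|a_1'|$.
\end{proof}

\end{document}
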